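\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\tV}{\tilde V}
\numberwithin{equation}{section}

\begin{document}
\title[Ricci flow with large cone angles]{Uniform estimates for the Ricci flow on surfaces with large cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the normalized Ricci flow on a closed surface with conical singularities of arbitrary angles. Let $2\pi a_1$ and $2\pi a_2$ be the two smallest angles, smooth points included. If the Euler number is less than $2(a_1+a_2)$, then curvature, diameter and isoperimetric ratio are controlled uniformly in time. For every larger Euler number outside a discrete set, the curvature estimate and the isoperimetric estimate fail.
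\end{abstract}
\subjclass{AMS 53C44}
\keywords{Ricci flow, Conical singularity}

\maketitle

\section{Introduction}\label{sec:intro}

On a smooth closed surface, the normalized Ricci flow
\begin{equation}\label{eqn:nrf}
\partial_t g=(\bar R-R)g
\end{equation}
converges to a metric of constant curvature \cite{Ham,Chow}. Here $R$ is the scalar curvature and $\bar R$ is its average. The hard step is to bound the geometry independently of time when $\bar R>0$. This can be done with Hamilton's isoperimetric estimate \cite{HamIso}, or with Perelman's bounds for curvature and diameter \cite{ST}. We ask when such estimates survive in the presence of cone points.

Let $S$ be a closed Riemann surface and $\beta=\sum\beta_ip_i$ a divisor with $\beta_i>-1$. Fix a conformal background metric $\tilde g$, smooth on $S\setminus\set{p_i}$, which equals $\abs z^{2\beta_i}\abs{dz}^2$ near $p_i$. A tilde marks the quantities that belong to $\tilde g$. The Euler number of $(S,\beta)$ is $\chi=\chi(S)+\sum\beta_i$.

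Yin \cite{Yin2} studied the solution of \eqref{eqn:nrf} which keeps the cone angles. His theorem gives convergence if the initial curvature is negative, or if $\chi\le0$ and all $\beta_i<0$. For $\chi>0$ and $\beta_i<0$ it gives long time existence, with a curvature bound that depends on time. The case of negative orders was completed by Mazzeo, Rubinstein and Sesum \cite{MRS} and by Phong, Song, Sturm and Wang \cite{PSSW1,PSSW2}; see also \cite{Ramos}. There the curvature stays bounded and the limit is a metric of constant curvature or a soliton. In \cite{Yin3}, Yin repaired a gap in \cite{Yin2} and proved long time existence for all angles. If some $\beta_i>0$, however, the gradient of the curvature potential need not be bounded, and the arguments of Hamilton and Perelman do not apply. For an equation of the same form with smooth coefficients, Kavallaris and Suzuki \cite{KS} have uniform estimates up to mass $8\pi$, which corresponds to $\chi\le2$.

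We need some notation. Write $g(t)=e^{w(t)}\tilde g$. A \emph{solution} is the global solution of \cite{Yin3}, which is recalled in Section \ref{sec:poisson}. The area is normalized to be $4\pi\chi$ if $\chi>0$, so that $\bar R=1$, and to be one otherwise. The isoperimetric ratio is
\[
I(g)=\inf_{\Omega\subset S}\frac{\operatorname{Length}(\partial\Omega)^2}{\min\set{\operatorname{Area}(\Omega),\operatorname{Area}(S\setminus\Omega)}}.
\]
Let $2\pi a(q)$ be the angle at $q\in S$, so that $a(p_i)=1+\beta_i$ and $a=1$ elsewhere. Let $a_1\le a_2\le1$ be the two smallest values that $a$ takes at distinct points, and set
\[
\chi_*=2(a_1+a_2).
\]
Finally, fix a smooth conformal metric $g_s$ of diameter one, with distance $d$. For a disc $B=B(x,\lambda)$ of $g_s$, $0<\lambda\le1$, define
\[
\psi_B=-2\chi\log\Big(1+\frac{d(x,\cdot)}\lambda\Big)-\log\tV(B).
\]

\begin{thm}\label{thm:main}
Let $(S,\beta)$ be any conical surface.

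(1) Suppose $\chi<\chi_*$. For each $C_0$ there is $C$ such that every solution with $\abs{w(0)}+\abs{R(0)}\le C_0$ satisfies
\[
\sup\abs{R(t)}+\operatorname{diam}g(t)+I(g(t))^{-1}\le C\qquad\text{for all }t\ge0.
\]
If $\chi\le0$, then $w(t)$ converges uniformly and the limit metric has constant curvature. If $\chi>0$, there are discs $B_t$ with $\abs{w(t)-\psi_{B_t}}\le C$.

(2) Suppose that $\chi>\chi_*$ and $\chi/2\notin\mathbb Z+\set{0,a_1,a_2,a_1+a_2}$. Then there are $C_0,c>0$ and solutions $g_n$, $n\in\mathbb N\cup\set\infty$, with $R_n\ge0$, $\abs{w_n(0)}+R_n(0)\le C_0$ and $w_n(0)\to w_\infty(0)$, such that
\[
\sup R_n(t_n)\ge e^{ct_n}\ \text{ for some }t_n\to\infty,\qquad I(g_\infty(t))\le e^{-ct}\ \text{ for all large }t.
\]
\end{thm}

If all $\beta_i\le0$, then $\chi\le a_1+a_2$, so (1) includes that case. If all $\beta_i\ge0$, the estimates hold for $\chi<4$ and fail for every $\chi>4$ which is not an even integer.

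Three observations replace the use of Bochner's formula.

(1) A weighted time average of $w$ solves a Poisson equation whose source is made of area measures. Hence $w$ is controlled once we know where the area is (Section \ref{sec:poisson}). Potentials are used in a related way by Topping and Yin \cite{TY}. Our uses of Jensen's inequality follow Brezis and Merle \cite{BM}.

(2) The highest peak of the conformal factor can keep its height only if it holds at least the area of a round bubble. This comes from a sharp Gagliardo--Nirenberg inequality, whose link with the mass $8\pi$ is known from the Keller--Segel equation \cite{BCC}. If $\chi<\chi_*$, the remaining area cannot support a second peak. Near the large angles, height has to be measured with a weight (Section \ref{sec:peak}).

(3) In this way every flow has good geometry at some time. The same statement for limit flows on the sphere bounds the gaps between good times (Section \ref{sec:long}).

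Part (2) of the theorem is proved in Section \ref{sec:fail}, where two bubbles compete for the area.

\begin{rem}
We do not decide the discrete set of values excluded in (2), of which $\chi_*$ is the first. In (2) the curvature is unbounded over a bounded set of initial data. We do not know whether it can be unbounded along a single solution.
\end{rem}

\section{Time averages and the Poisson equation}\label{sec:poisson}

We use the following from \cite[Theorems 1.1, 1.2, 4.1 and Section 2]{Yin3}. Suppose that $w(0)$ and $\tilde\triangle w(0)$ lie in $\mathcal W^{2,\alpha}$, the space of functions with finite Dirichlet energy and finite scale invariant $C^{2,\alpha}$ norm. Then \eqref{eqn:nrf} has a solution of constant area on $[0,\infty)$. The functions $w$ and $\partial_tw$ are bounded, with bounded Dirichlet energy, on each $[0,T]$. The same is true of all time derivatives on compact subintervals of $(0,\infty)$. Integration by parts and the maximum principle are valid for these functions.

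Except in Section \ref{sub:curv}, we assume $\chi>0$. We write $X\approx Y$ if $C^{-1}Y\le X\le CY$.

\subsection{Basic estimates}

Let $dx$ be the area element of $g_s$ and $d\tV=h\,dx$. The $dx$-means of $w$ over $S$ and over $B$ are $\bar w$ and $\mean w_B$. Allowing order zero, we may assume that there is a singular point. If $q$ is the one nearest to $x$ and $\delta=d(x,q)$, then
\begin{equation}\label{eqn:vol}
\tV(B(x,r))\approx r^2(r+\delta)^{2a(q)-2}\qquad(0<r\le2).
\end{equation}
The geometric mean of $h$ on a disc is comparable to its mean, and so is its $L^p$ mean for $p$ close to one. Thus Jensen's inequality gives
\begin{equation}\label{eqn:jensen}
\mean w_B\le-\log\tV(B)+\log\int e^wd\tV+C.
\end{equation}

The curvature measure of a bounded function $w$ is $\kappa=(\tilde R-\tilde\triangle w)\tV$. Its integral is $4\pi\chi$, and its total variation $\norm\kappa$ will always be bounded. Green's formula reads
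\begin{equation}\label{eqn:green}
w(y)=\bar w-\frac1{2\pi}\int\log d(y,z)\,d\kappa(z)+O(1).
\end{equation}
For $B=B(x,\lambda)$ we have $\mean{\log d(\cdot,z)}_B=\log(\lambda+d(x,z))+O(1)$, and hence
\begin{equation}\label{eqn:greenB}
w(y)-\mean w_B=\frac1{2\pi}\int K_B(y,z)\,d\kappa(z)+O(1),\quad K_B(y,z)=\log\frac{\lambda+d(x,z)}{d(y,z)}.
\end{equation}
Divide $S$ into the sets $A_r=\set{r\le\lambda+d(x,\cdot)<2r}$, where $r=\lambda,2\lambda,4\lambda,\dots$. By the triangle inequality,
\begin{equation}\label{eqn:K}
-\log\Big(1+\frac{2r}\lambda\Big)\le K_B(y,z)\le\log\Big(1+\frac{2r}{d(y,z)}\Big)\qquad(y\in A_r,\ z\in S).
\end{equation}

The Liouville energy $E(w)=\int(\frac12\abs{\tilde\nabla w}^2+\tilde Rw)\,d\tV$ satisfies
\begin{equation}\label{eqn:E}
E(w)-E(w')=\frac12\int(w-w')\,d(\kappa+\kappa'),\qquad\bar w\le\frac{E(w)}{4\pi\chi}+C.
\end{equation}
Let $\mu_t=e^{w(t)}\tV$ be the area measure. The flow equation is
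\begin{equation}\label{eqn:flow}
\partial_te^w=\tilde\triangle w-\tilde R+e^w,
\end{equation}
and $\frac d{dt}E=-\int(R-1)^2d\mu_t$. The maximum principle for $\partial_tR=\triangle R+R^2-R$ shows that $R\ge0$ is preserved, and that $R\ge-C_0e^{-t}$ in general. So $\partial_tw=1-R\le2$ after the time $t_1=\log(1+C_0)$. The next definition lists the properties which will pass to limits.

\begin{defn}
A smooth solution $w$ of \eqref{eqn:flow} on $(S\setminus\set{p_i})\times[0,\infty)$ is \emph{admissible} if it is bounded on finite time intervals, has area $4\pi\chi$, and satisfies
\[
\partial_tw\le2,\qquad\sup_t\Big(E(w(t))+\int_0^t\!\!\int(R-1)^2d\mu_s\,ds\Big)<\infty.
\]
\end{defn}

For an admissible $w$ and $T\ge1$, set
\[
W_{t,T}=\frac1{1-e^{-T}}\int_0^Te^{-s}w(t+s)\,ds.
\]
Integrate \eqref{eqn:flow} against $e^{-s}$. Since $W_{t,T}$ is bounded, the singular points are removable, and we obtain its curvature measure together with two bounds:
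\begin{equation}\label{eqn:W}
\kappa=\frac{\mu_t-e^{-T}\mu_{t+T}}{1-e^{-T}},\qquad w(t+T)-2T\le W_{t,T}\le w(t)+2.
\end{equation}

We shall often blow up at discs $B_n=B(x_n,\lambda_n)$ with $\lambda_n\to0$. Along a subsequence there are conformal coordinates in which $x_n$ converges and
\[
\lambda_n^{-2}g_s\to\abs{dz}^2,\qquad\tilde g/\tV(B_n)\to c\abs z^{2a-2}\abs{dz}^2\quad\text{on }\mathbb C\setminus\set0.
\]
Here $a=a(q)$ if $d(x_n,q)/\lambda_n$ is bounded for a singular point $q$, and $a=1$ otherwise. We call $a$ the \emph{type} of the sequence. Suppose $w_n$ solves \eqref{eqn:flow} and $w_n+\log\tV(B_n)$ is locally bounded in these coordinates. Then interior estimates \cite{LSU} give a subsequence that converges smoothly away from the cone point.

\subsection{Metrics with one bubble}

\begin{defn}
A measure $\mu=\rho\,dx$ of mass $4\pi\chi$ is \emph{$M$-tight} at $B=B(x,\lambda)$ if, with $p=1+1/M$,
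\[
r^{2-2/p}\norm\rho_{L^p(A_r)}\le M(\lambda/r)^{1/M}\qquad(r=\lambda,2\lambda,\dots).
\]
It is \emph{$M$-centered} at $B$ if $\abs{\int K_B(y,z)\,d\mu(y)}\le M$ for all $z\in S$.
\end{defn}

An $M$-tight measure is $M'$-tight for all $M'\ge CM$. By \eqref{eqn:K} and H\"older's inequality, it satisfies
\begin{equation}\label{eqn:tail}
\int_{A_r}\abs{K_B(y,z)}\,d\mu(y)\le C(M)(\lambda/r)^{1/(2M)},
\end{equation}
so it is $C(M)$-centered. Since $\mu_{t+s}\le e^{2s}\mu_t$, tightness persists along an admissible solution, with a constant that depends on $s$.

\begin{lem}\label{lem:close}
If $w$ is admissible and $\mu_{t-1},\mu_t,\mu_{t+1}$ are $M$-centered at $B$, then $\abs{w(t)-\psi_B}\le C(M)$.
\end{lem}

\begin{proof}
By \eqref{eqn:green} and \eqref{eqn:W}, the functions $W_-=W_{t-1,1}$ and $W_+=W_{t,1}$ equal $\psi_B+c_\pm+O(1)$ for some constants $c_\pm$. Also $\int e^{W_\pm}d\tV\approx1$, so $c_+=c_-+O(1)$. As $W_+-2\le w(t)\le W_-+2$, we get $w(t)=\psi_B+c_++O(1)$.

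The bound $\mu_t(B)\le4\pi\chi$ gives $c_+\le C$. Averaging the centering condition over $z\in B$ gives $\int\log(1+d(x,\cdot)/\lambda)\,d\mu_t\le C$. Hence half of the area lies in $B(x,N\lambda)$ for some $N=N(M)$, and $c_+\ge-C$ by \eqref{eqn:vol}.
\end{proof}

The converse needs the energy.

\begin{lem}\label{lem:model}
Let $e^w\tilde g$ have area $4\pi\chi$, $R\ge-1$ and $E(w)\le E_0$. Suppose $\abs{w-\psi_B}\le M$. Then, with constants depending on $M$ and $E_0$,
\begin{equation}\label{eqn:EB}
E(w)=4\pi\chi\log\frac{\lambda^\chi}{\tV(B)}+O(1),\qquad\text{so that}\quad\lambda^\chi\le C\tV(B),
\end{equation}
and $e^w\tV$ is $C$-tight at $B$. If $\chi\le1$, then $\delta\le C\lambda$, with $\delta$ as in \eqref{eqn:vol}.
\end{lem}

\begin{proof}
We have $\int\abs{\tilde\nabla\psi_B}^2d\tV=-8\pi\chi^2\log\lambda+O(1)$ and
\[
\int\tilde R\psi_B\,d\tV=4\pi\chi\big(2\chi\log\lambda-\log\tV(B)\big)+O(1).
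\]
The curvature measures of $w$ and $\psi_B$ have bounded variation, so \eqref{eqn:EB} follows from \eqref{eqn:E}.

For $r$ below a fixed radius, the area of $A_r$ is comparable to
\[
m(r)=(\lambda/r)^{2\chi}\,\tV(B(x,r))/\tV(B).
\]
For $p$ near one, the norm in the definition of tightness is at most $Cm(r)$. Up to a bounded error, $\log m$ is piecewise linear in $\log r$, with slopes
\begin{equation}\label{eqn:slopes}
2-2\chi\quad\text{for }r\le\delta,\qquad2a(q)-2\chi\quad\text{for }r\ge\delta.
\end{equation}
Moreover $m(\lambda)=1$, and $m(1)\le C\lambda^\chi$ by \eqref{eqn:EB}.

If $\chi\le1$, the first slope is nonnegative, and the area bound forces $\delta\le C\lambda$. Then only the second slope matters, and $m(r)\le C(\lambda/r)^\chi$. If $a(q)\ge1$, the same bound follows from convexity. In the remaining case both slopes are negative.
\end{proof}

\section{The highest peak}\label{sec:peak}

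In this section $0<\chi<\chi_*$. Fix $\theta\in(\frac12,1)$ with
\begin{equation}\label{eqn:theta}
\theta\chi<a_1+a_2\le2,
\end{equation}
and put $\sigma=\theta/(1-\theta)$. Let $h_+=\prod_{\beta_i>0}d(\cdot,p_i)^{2\beta_i}$, $h_-=h/h_+$ and $d\hat V=h_-dx$. The \emph{height} of $w$ is
\[
H=\sup\big(w+(1+\sigma)\log h_+\big).
\]
The weight is chosen so that the large angles drop out of the inequality
\begin{equation}\label{eqn:interp}
e^wh\le e^{(1-\theta)H}e^{\theta w}h_-.
\end{equation}

\begin{prop}\label{prop:peak}
There are $H_0$ and $M_0$, depending only on the background, with the following property. If $w$ is admissible and $\limsup_{t\to\infty}H(t)>H_0$, then some $\mu_t$ is $M_0$-tight at some disc.
\end{prop}

\begin{proof}
Otherwise there are admissible $w_n$ with $\limsup H_n>n$ which are never $n$-tight. After a shift of time, $H_n(0)>n$ and $H_n(t)\le H_n(0)+1$ on $[-n,0]$. To see this, choose a late time at which $H_n$ is close to its upper limit, or at which it sets a record if that limit is infinite. We drop the index $n$, write $H=H_n(0)$, and pass to subsequences freely.

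\textbf{Step 1.} We blow up at the peak. Choose a regular point $x$ with $w(x,0)+(1+\sigma)\log h_+(x)\ge H-1$. Let $B=B(x,\lambda)$ be the smallest disc with
\[
e^H\hat V(B)=h_B^\sigma,\qquad\text{where }h_B=\sup_Bh_+.
\]
Then $\lambda\to0$ and $h_B\hat V(B)\approx\tV(B)$. Let $a$ be the type of these discs and $\alpha=\min\set{a,1}$. If $a>1$, then $e^H\lambda^{2-2\sigma(a-1)}\approx1$, so $\sigma(a-1)<1$. For $t\in[-n,0]$,
\begin{equation}\label{eqn:dens}
e^{w(t)}h\le\frac{e\,h_-}{\hat V(B)}\Big(\frac{h_B}{h_+}\Big)^\sigma.
\end{equation}
So for some $p>1$ the rescaled area densities are bounded in $L^p_{loc}(\mathbb C)$, uniformly in $t$.

By \eqref{eqn:greenB}, \eqref{eqn:K} and \eqref{eqn:W}, the oscillation of $W_{t,1}$ on $B(x,N\lambda)$ is at most $C(N)$. Together with \eqref{eqn:jensen} this gives $w(t)+\log\tV(B)\le C(N)$ there, for $1-n\le t\le0$. The choice of $x$ gives $w(x,0)+\log\tV(B)\ge-C$. Hence $W_{-1,1}+\log\tV(B)\ge-C(N)$ on $B(x,N\lambda)$, and $\partial_tw\le2$ bounds $w(t)$ from below for each $t\le-1$.

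We obtain a limit flow on $(\mathbb C\setminus\set0)\times(-\infty,-1)$. Write it as $v\,g_\alpha$, where $g_\alpha=\abs z^{2\alpha-2}\abs{dz}^2$. Then $v>0$ and, with the Laplacian of $g_\alpha$,
\[
\partial_tv=\triangle\log v+v.
\]
By \eqref{eqn:dens} and the local upper bound, $v$ is bounded on the whole space-time.

\textbf{Step 2.} We show that $\mathcal A=\sup_t\int v$ is at least $8\pi\alpha$. Integrals in this step refer to $g_\alpha$. For compactly supported $F\ge0$,
\begin{equation}\label{eqn:GN}
\pi\alpha\int F^6\le\int\abs{\nabla F}^2\int F^4.
\end{equation}
For $\alpha=1$ this is due to Del Pino and Dolbeault \cite{DD}. For $\alpha<1$ it follows by symmetrization, because $\operatorname{Length}^2\ge4\pi\alpha\operatorname{Area}$ on the cone \cite{Huber}.

Put $F=v^{1/4}$. For a cutoff $0\le\zeta\le1$ supported in $\mathbb C\setminus\set0$ and $0<\varepsilon<8$,
\begin{align*}
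\frac23\frac d{dt}\int\zeta^2v^{3/2}&=\int\zeta^2v^{3/2}-8\int\abs{\nabla(\zeta F)}^2+8\int F\nabla\zeta\cdot\nabla(\zeta F)\\
&\le\int\zeta^2v^{3/2}-\frac{(8-\varepsilon)\pi\alpha}{\mathcal A}\int\zeta^6v^{3/2}+C_\varepsilon\int\abs{\nabla\zeta}^2.
\end{align*}
Integrate in time. Take logarithmic cutoffs with $\zeta\to1$ and $\int\abs{\nabla\zeta}^2\to0$, and then let $\varepsilon\to0$. The function $Y(t)=\int v^{3/2}$ is positive and bounded, and we find
\[
Y(t')-Y(t)\le\frac32\Big(1-\frac{8\pi\alpha}{\mathcal A}\Big)\int_t^{t'}Y\qquad(t<t'<-1).
\]
If $\mathcal A<8\pi\alpha$, this would force $Y(t)\to\infty$ as $t\to-\infty$.

\textbf{Step 3.} We show that the rest of the area disappears. Fix a small $\varepsilon>0$. By Step 2, there are $t<-1$ and $N\ge1$, independent of $n$, such that $B'=B(x,N\lambda)$ has $\mu_t(B')\ge8\pi\alpha-\varepsilon$. If $\alpha<1$, we may assume that $B'$ contains the cone point $q$ of the blow-up. Let $\alpha'$ be the minimum of $a(\cdot)$ on $S\setminus\set q$ in that case, and let $\alpha'=a_1$ if $\alpha=1$. In both cases $\alpha+\alpha'\ge a_1+a_2$.

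Fix $T$ large and let $W=W_{t,T}$. By \eqref{eqn:W}, its curvature measure is $\kappa_1+\kappa_2-\kappa_3$, where the $\kappa_i$ are positive and
\[
\kappa_1=\mu_t|_{B'},\qquad\norm{\kappa_2}\le4\pi\chi-8\pi\alpha+2\varepsilon,\qquad\norm{\kappa_3}\le\varepsilon.
\]
Let $y\in A_r$ with $r\ge4N\lambda$. For $z\in B'$ we have $K_B(y,z)\le\log(4N\lambda/r)$. So \eqref{eqn:jensen}, \eqref{eqn:greenB} and \eqref{eqn:K} give
\[
W(y)+\log\tV(B)\le C-\Big(4\alpha-\frac\varepsilon\pi\Big)\log\frac r\lambda+\frac1{2\pi}\int\log\Big(1+\frac{2r}{d(y,z)}\Big)d\kappa_2(z).
\]
The height of $W$ is at most $H+3$, and $e^{(1-\theta)H}\tV(B)^{-\theta}\approx\hat V(B)^{-1}$. By \eqref{eqn:interp} and Jensen's inequality,
\begin{equation}\label{eqn:key}
e^{W(y)}h(y)\le C\Big(\frac\lambda r\Big)^{k_1}\frac{h_-(y)}{\hat V(B)}\int\Big(1+\frac{2r}{d(y,z)}\Big)^{k_2}\frac{d\kappa_2(z)}{\norm{\kappa_2}},
\end{equation}
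where $k_1=\theta(4\alpha-\varepsilon/\pi)$ and $k_2=\theta(2\chi-4\alpha+\varepsilon/\pi)$. For small $\varepsilon$, the conditions $\theta>\frac12$ and \eqref{eqn:theta} give
\[
k_1>2\alpha,\qquad k_2<2\alpha'.
\]

On $A_r$, the poles of $h_-$ have order at most $2-2\alpha'$, and $2-2\alpha'+k_2<2$. Hence, for $p$ close to one, Minkowski's inequality turns \eqref{eqn:key} into
\[
r^{2-2/p}\norm{e^Wh}_{L^p(A_r)}\le C\Big(\frac\lambda r\Big)^{k_1}\frac{\hat V(B(x,r))}{\hat V(B)}\le C\Big(\frac\lambda r\Big)^{k_1-2\alpha}.
\]
For $r<4N\lambda$ the same bound follows from \eqref{eqn:dens}. Since $w(t+T)\le W+2T$, the measure $\mu_{t+T}$ is tight with a constant independent of $n$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:recur}
If $w$ is admissible and $E(w(t))\le E_0$ for all $t$, then some $\mu_t$ is $M$-tight, where $M$ depends only on the background and $E_0$. On a sphere with at most two cone points, $M$ does not depend on $E_0$.
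\end{cor}

\begin{proof}
We may assume $H(t)\le H_0+1$ for large $t$. Away from the angles less than $2\pi$, \eqref{eqn:interp} gives $e^wh\le Ce^{\theta w}$. Near them $w\le C$, so $e^wh\le Ce^{\varepsilon w}h$ for any small $\varepsilon$. By H\"older's inequality, the area constraint now gives $\int e^{\theta w}dx\ge c$. The Moser--Trudinger inequality \cite{Fontana},
\[
\log\int e^{f-\bar f}dx\le\frac1{16\pi}\norm{\nabla f}_2^2+C,
\]
yields $\bar w\ge-\frac\theta{16\pi}\norm{\nabla w}_2^2-C$. Therefore
\[
E(w)\ge\Big(\frac12-\frac{\theta\chi}4\Big)\norm{\nabla w}_2^2-C\norm{\nabla w}_2-C.
\]
By \eqref{eqn:theta}, $w(t)$ is bounded in $W^{1,2}$ in terms of $E_0$. So $e^wh$ is bounded in some $L^p$, $p>1$. This is tightness with $\lambda=1$.

Consider now a sphere with two marked points and no other singularity. If both angles are equal, they are $2\pi a$ with $a=\chi/2<1/\theta$. Then $\sigma(a-1)<1$, and $e^wh\le e^Hh_-h_+^{-\sigma}$ is bounded in some $L^p$ without reference to $E_0$. If the angles differ, then $H$ cannot stay bounded. Otherwise $E$ is bounded below, so $\int(R-1)^2d\mu_t\to0$ along a sequence of times, and a weak $W^{1,2}$ limit is a conical metric with $R=1$. But such a metric with at most two cone points has equal angles \cite{Troy}.
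\end{proof}

\section{Long time estimates}\label{sec:long}

This section proves Theorem \ref{thm:main}(1). We consider all solutions with a given $C_0$, and constants may depend on $C_0$. These solutions have $E\le E_0(C_0)$ and are admissible from the time $t_1$ on.

\subsection{The conformal factor}

On $[0,t_1+3]$ we have $w\le C$, because $\partial_tw\le1+C_0$. For $t\le t_1+2$, \eqref{eqn:W} holds with $1+C_0$ in place of $2$. So $W_{t,1}$ has bounded oscillation and area comparable to one, and $\abs{w(t)}\le C$. In particular $\mu_{t_1}$ is $C$-tight.

\begin{prop}\label{prop:step}
There is $M_1$ such that for every $M$ there is $T$ with the following property. If $t_0\ge t_1$ and $\mu_{t_0}$ is $M$-tight, then $\mu_t$ is $M_1$-tight for some $t\in[t_0+1,t_0+T]$.
\end{prop}

\begin{proof}
Take any sequence of solutions $w_n$, shifted in time so that $\mu_{n,-2}$ is $M$-tight at $B_n=B(x_n,\lambda_n)$. It suffices to find a fixed time $t\ge0$ at which a subsequence is $M_1$-tight, with $M_1$ independent of $M$ and of the sequence. By Lemma \ref{lem:close},
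\begin{equation}\label{eqn:finite}
\abs{w_n(t)-\psi_{B_n}}\le C(M,T)\qquad(-1\le t\le T).
\end{equation}
If $\lambda_n\not\to0$, a subsequence converges to an admissible solution on $(S,\beta)$ with $E\le E_0$. Then Corollary \ref{cor:recur} and dominated convergence finish the proof. So let $\lambda_n\to0$, let $a$ be the type, and put $b=\chi-a$.

\textbf{Step 1.} We identify the limit surface. If the blow-up contains a singular point, \eqref{eqn:EB} gives $2a\le\chi$, that is, $b\ge a$. If it does not, then $a=1$, and $\chi>1$ by Lemma \ref{lem:model}. In both cases $b>0$. By \eqref{eqn:finite}, the limit flow $w_\infty$ is comparable on finite time intervals to
\[
\abs z^{2a-2}(1+\abs z)^{-2\chi}\abs{dz}^2.
\]
So it lives on the sphere $\Sigma$ with angles $2\pi a$ at $0$ and $2\pi b$ at $\infty$. Only finitely many such $\Sigma$ occur, and we fix a background on each.

The hypothesis of Section \ref{sec:peak} holds for $\Sigma$. If $b\ge1$, its threshold is $2(\min\set{a,1}+1)\ge\chi_*$. If $b<1$, then $a\le1$, and its threshold is $2\chi$.

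\textbf{Step 2.} We check that $w_\infty$ is admissible. Its area is $4\pi\chi$ by tightness, and $\partial_tw_\infty\le2$. Let $W_n$ be the average $W_{0,1}$ of $w_n$, let $\kappa_n$ be its curvature measure, and put $v_n=w_n(t)-W_n$. By \eqref{eqn:E} and \eqref{eqn:finite}, $E(w_n(0))-E(W_n)\le C(M)$. The energy identity therefore gives
\[
\frac12\norm{\nabla v_n}_2^2+\int v_n\,d\kappa_n+\int_0^t\!\!\int(R_n-1)^2d\mu_{n,s}\,ds\le C(M).
\]
The middle term converges, since $v_n$ is bounded and $\abs{\kappa_n}\le C\mu_{n,0}$. By Fatou's lemma the inequality holds in the limit, where the first two terms add up to $E(w_\infty(t))-E(W_\infty)$.

\textbf{Step 3.} By Corollary \ref{cor:recur}, there are $\tau\ge0$ and a disc $B(x,\lambda)\subset\Sigma$ at which $\mu_{\infty,t}$ is $C$-centered for $t=\tau,\tau+1,\tau+2$. In this step, $C$ is independent of $M$.

The distance on $\Sigma$ is comparable to the chordal one. Hence
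\[
(\lambda+d(x,z))(1+\abs z)\approx\text{const}\cdot(\lambda'+\abs{z-z'})
\]
for some $z'\in\mathbb C$ and $\lambda'>0$, with uniform constants of comparison. It follows that
\[
J_t(z)=\int_{\mathbb C}\log\frac{\lambda'+\abs{z-z'}}{\abs{y-z}}\,d\mu_{\infty,t}(y)
\]
has oscillation at most $C$. It tends to zero at infinity, so $\abs{J_t}\le C$.

Let $B_n'\subset S$ be the disc of radius $\lambda'\lambda_n$ whose center has coordinate $z'$. Take any points $z_n\in S$. If they converge to $z\in\mathbb C$ in the blow-up coordinates, then $\int K_{B_n'}(y,z_n)\,d\mu_{n,t}(y)\to J_t(z)$. If they leave every compact set, the integral tends to zero. Both limits are justified by \eqref{eqn:tail} and the local $L^p$ bounds, because $\mu_{n,t}$ is tight at $B'_n$ with a constant independent of $n$. So for large $n$ the three measures $\mu_{n,t}$ are $(C+1)$-centered at $B_n'$. By Lemmas \ref{lem:close} and \ref{lem:model}, $\mu_{n,\tau+1}$ is $M_1$-tight with $M_1$ independent of $M$.
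\end{proof}

By iteration, every $\mu_t$ is $C$-tight. Lemma \ref{lem:close} gives discs $B_t=B(x_t,\lambda_t)$, with $\lambda_0=1$, such that
\begin{equation}\label{eqn:close}
\abs{w(s)-\psi_{B_t}}\le C\qquad(t\le s\le t+1).
\end{equation}
Comparing $\psi_{B_t}$ with $\psi_{B_{t+1}}$ and using \eqref{eqn:EB}, we get
\begin{equation}\label{eqn:speed}
\lambda_{t+1}\approx\lambda_t,\qquad d(x_{t+1},x_t)\le C\lambda_t,\qquad\int_t^{t+1}\!\!\int(R-1)^2d\mu_s\,ds\le C.
\end{equation}

\subsection{The isoperimetric ratio}

A thin neck would form if $B_t$ approached a point of large angle. We exclude this first.

\begin{lem}\label{lem:away}
If $q$ is a singular point with $a=a(q)\ge\chi$, then $\lambda_k+d(x_k,q)\ge c$ for all $k\in\mathbb N$.
\end{lem}

\begin{proof}
Put $\delta_k=d(x_k,q)$. Near $q$, \eqref{eqn:EB} says that
\[
\Big(\frac{\lambda_k}{\lambda_k+\delta_k}\Big)^{\chi-2}\le C(\lambda_k+\delta_k)^{2a-\chi}.
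\]
This proves the lemma if $\chi\le2$. If $\chi>2$, it shows that $\lambda_k/\delta_k$ is small whenever $\lambda_k+\delta_k$ is small. In that situation $E$ drops by a definite amount on $[k,k+1]$. Otherwise a blow-up would give a smooth conformal metric on $\mathbb C$ with $R=1$ and area $4\pi\chi>8\pi$, contrary to \cite{CL}.

Let $j$ be the first integer with $\lambda_j+\delta_j\le r_0$, where $r_0$ is small. By \eqref{eqn:speed}, $\delta_j\ge cr_0$. As long as $\delta_k$ stays in $[\delta_j/2,2\delta_j]$, \eqref{eqn:EB} gives $\lambda_k\le Ce^{-c(k-j)}\lambda_j$. During this time $x_k$ moves by at most $C\lambda_j$, which is less than $\delta_j/2$ if $r_0$ is small. So $\delta_k$ never leaves that interval.
\end{proof}

\begin{lem}\label{lem:iso}
$I(g(t))\ge c$ for all $t$.
\end{lem}

\begin{proof}
By \eqref{eqn:close}, it suffices to treat $e^{\psi_B}\tilde g$ with $B=B_k$ small. By Lemmas \ref{lem:model} and \ref{lem:away}, each of the two ranges in \eqref{eqn:slopes} has either negative slope or bounded logarithmic length. So there is $\gamma>0$ with $m(r')\le C(r/r')^\gamma m(r)$ for $\lambda\le r\le r'\le1$.

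Cover $S$ by a disc $P_0$ of radius $\approx\lambda$ about $x_k$, by overlapping concentric annuli $P_1,P_2,\dots$ with geometrically growing radii, and by the complement of a disc of radius $\approx1$. Choose the radii so that each boundary circle of radius $r$ is at distance at least $cr$ from the singular points. After scaling, these pieces are uniformly bi-Lipschitz to finitely many conical surfaces with boundary. Hence they satisfy a uniform inequality $\norm{f-f_j}_{L^2(P_j)}\le C\norm{\nabla f}_{L^1(P_j)}$, where $f_j$ is the mean over $P_j$.

Let $m_j$ be the area of $P_j$. It is comparable to the area of $P_j\cap P_{j+1}$. Comparing consecutive means, we obtain
\[
\norm{f-f_0}_{L^2(S)}\le C\sum_{i\le j}(m_j/m_i)^{1/2}\norm{\nabla f}_{L^1(P_i)}\le C\norm{\nabla f}_{L^1(S)}.
\]
Now let $f$ approximate a characteristic function.
\end{proof}

\subsection{Curvature and diameter}\label{sub:curv}

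We first treat the conformal factor when $\chi\le0$. Let $f(0)$ be a bounded solution of $\triangle f=R-\bar R$, and define $f(t)$ by the ordinary differential equation $\partial_tf=\bar Rf-\partial_tw$. The function $G=\tilde\triangle f-(R-\bar R)e^w$ satisfies $\partial_tG=\bar RG$, so it vanishes. Thus $\partial_tf=\triangle f+\bar Rf$, and $\abs f\le Ce^{\bar Rt}$ as in \cite{Ham,Yin2}. Integrating in time gives $\abs w\le C$. Hence $I\ge c$, $E$ is bounded, and $\int_0^\infty\int(R-\bar R)^2d\mu_t\,dt\le C$.

So for every $\chi<\chi_*$ we have $I\ge c$, and $y(t)=\int R^2d\mu_t$ satisfies $\int_t^{t+1}y\le C$. The first bound implies that small geodesic balls of radius $r$ have area at least $cr^2$, which bounds the diameter. It also gives the Sobolev inequality $\norm f_2\le C(\norm{\nabla f}_1+\norm f_1)$ for $g(t)$. Taking $f=R^2$, we get $\int\abs R^3\le Cy(\norm{\nabla R}_2+y^{1/2})$. Hence
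\[
y'=-2\norm{\nabla R}_2^2+\int R^2(R-\bar R)\,d\mu_t\le C(1+y)y.
\]
Since $y$ has bounded integral over each unit interval, Gronwall's inequality gives $y\le C$. Now $\partial_tR=\triangle R+(R-\bar R)R$ is a linear equation whose potential is uniformly bounded in $L^2$. Moser iteration gives $\abs R\le C$.

If $\chi\le0$, then $w$ and $\tilde\triangle w$ are bounded, so the flow is precompact in $C^0$. Since $\int_0^\infty\int(\partial_tw)^2d\mu_t\,dt<\infty$, each limit point has constant curvature. For $\chi\le0$ there is only one such metric of area one. This completes the proof of Theorem \ref{thm:main}(1).

\section{Above the threshold}\label{sec:fail}

Assume the hypotheses of Theorem \ref{thm:main}(2). Choose distinct points $q_1,q_2$ with $a(q_j)=a_j$. Fix $r_0$ so that the discs $B(q_j,5r_0)$ are disjoint coordinate discs without other singular points, and put $D_j=B(q_j,3r_0)$.

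\subsection{The initial data}

Let $L$ be large and $\lambda_j=e^{-L/(2a_j)}$. Let $\nu_j$ be a smooth probability measure supported in $\set{\lambda_j\le d(\cdot,q_j)\le2\lambda_j}$, with density at most $C\lambda_j^{-2}$. For $s\in[0,1]$ put $s_1=1-s$ and $s_2=s$. Let $w^s(0)$ have curvature measure $4\pi\chi(s_1\nu_1+s_2\nu_2)$ and area $4\pi\chi$. These functions are smooth on $S$ and harmonic near the singular points, and they have $R\ge0$. For fixed $L$ they satisfy a common bound $C_0$.

By \eqref{eqn:green},
\[
w^s(0)-\bar w^s(0)=-2\chi\sum_js_j\log(\lambda_j+d(\cdot,q_j))+O(1).
\]
Let $k=\max_j\chi s_j/a_j$, so that $k\ge\chi/(a_1+a_2)>2$. The right side is at most $kL+C$. It is at least $kL-C$ on one of the discs $B(q_j,\lambda_j)$, whose $\tilde g$-area is $\approx e^{-L}$. Therefore $\bar w^s(0)\le-(k-1)L+C$, and
\begin{equation}\label{eqn:low}
E(w^s(0))\le2\pi\chi kL-4\pi\chi(k-1)L+C\le-cL.
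\end{equation}

\subsection{Confinement}

For an open set $\Omega$, let $\Omega_r$ be the set of points at distance at least $r$ from its complement.

\begin{lem}\label{lem:die}
Let $w$ be a solution with $R\ge0$. If $\int_\Omega R\,d\mu_t\le2\pi a_1$, then
\[
\mu_t(\Omega_r)\le Cr^{-4\chi}e^{E(w(t))/4\pi\chi}.
\]
If $\mu_t(\Omega)\le\pi a_1$, the same bound holds for $\mu_{t+1}(\Omega_r)$.
\end{lem}

\begin{proof}
Apply \eqref{eqn:green} to $w(t)$ in the first case. In the second case apply it to $W_{t,1}$, whose curvature measure is at most $2\mu_t$. On $\Omega_r$, the part of the measure outside $\Omega$ contributes at most $-4\chi\log r$. The part inside has mass at most $2\pi a_1$. By Jensen's inequality, the exponential of its potential has integral at most $\sup_z\int d(\cdot,z)^{-a_1}d\tV<\infty$. Finally, the mean is estimated by \eqref{eqn:E}.
\end{proof}

The arithmetic condition on $\chi$ enters only through the next lemma, which is proved in the Appendix.

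\begin{lem}\label{lem:gap}
There is $\varepsilon_0\in(0,\pi a_1)$ with the following property. Suppose that $\mu=e^w\tV$ has mass $4\pi\chi$, and that $R\ge0$, $\bar w\le-1/\varepsilon_0$ and $\mu(S\setminus(D_1\cup D_2))\le\varepsilon_0$. Then $\int(R-1)^2d\mu\ge\varepsilon_0$.
\end{lem}

Let $\Omega^n$ be the complement of the closed discs of radius $(2-\frac1{n+1})r_0$ about $q_1$ and $q_2$. We claim that, for large $L$ and all $s$,
\[
\mu_t^s(\Omega^n)\le\varepsilon_0\qquad(n\le t\le n+1).
\]
For $n=0$ this follows from the formula for $w^s(0)$ and from $\partial_tw\le1$. Suppose it holds up to $n$. Then \eqref{eqn:low}, \eqref{eqn:E} and Lemma \ref{lem:gap} give $E(w^s(t))\le-cL-\varepsilon_0t$ for $t\le n+1$. By Lemma \ref{lem:die},
\[
\mu^s_{t+1}(\Omega^{n+1})\le C(n+2)^{8\chi}e^{-(cL+\varepsilon_0n)/4\pi\chi}\qquad(n\le t\le n+1).
\]
The right side is below $\varepsilon_0$ for all $n$ if $L$ is large, and the claim follows.

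Consequently there is $\gamma>0$ such that, for large $L$ and all $s$ and $t$,
\begin{equation}\label{eqn:conf}
\mu_t^s\Big(S\setminus\bigcup_jB(q_j,2r_0)\Big)+e^{E(w^s(t))/4\pi\chi}\le e^{-\gamma(L+t)}.
\end{equation}
Using Lemma \ref{lem:die} again, we see that
\begin{equation}\label{eqn:death}
\mu_t^s(D_j)\le\pi a_1\quad\text{implies}\quad\mu^s_{t+1}(D_j)\le Ce^{-\gamma(L+t)}.
\end{equation}
Fix $L$ so large that the last quantity is below $\pi a_1$.

\subsection{The threshold solution}

Let $Z_j$ be the set of $s$ for which $\mu_t^s(D_j)\to0$. By \eqref{eqn:death}, $s\in Z_j$ as soon as $\mu_t^s(D_j)\le\pi a_1$ at one time.

Subtract two copies of \eqref{eqn:flow} and test with monotone approximations of the sign of $w^s-w^{s'}$. This gives $\norm{\mu_t^s-\mu_t^{s'}}\le e^t\norm{\mu_0^s-\mu_0^{s'}}$, so $Z_j$ is open. By \eqref{eqn:conf}, $Z_1$ and $Z_2$ are disjoint. Also $0\in Z_2$ and $1\in Z_1$. Hence $s_*=\min([0,1]\setminus Z_2)$ lies in neither set. Let $g_\infty$ be the corresponding solution.

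Both $D_1$ and $D_2$ have $g_\infty(t)$-area greater than $\pi a_1$ for all $t$. The annulus $D_1\setminus B(q_1,2r_0)$ has area at most $e^{-\gamma t}$. By the Cauchy--Schwarz inequality, one of its circles has squared length at most $Ce^{-\gamma t}$. Thus $I(g_\infty(t))\le Ce^{-\gamma t}$.

Let $g_n$ correspond to parameters that increase to $s_*$. Let $\tau_n$ be the first time at which $D_2$ has $g_n$-area $\pi a_1$. By continuous dependence, $\tau_n\to\infty$. By \eqref{eqn:death}, there is $t_n\in[\tau_n,\tau_n+1]$ at which $D_2$ has area $e^{-\gamma\tau_n/2}$. At this time the total curvature of $D_2$ exceeds $2\pi a_1$. Otherwise Lemma \ref{lem:die} and \eqref{eqn:conf} would bound its area by $Ce^{-\gamma\tau_n}$. Hence
\[
\sup R_n(t_n)\ge2\pi a_1e^{\gamma\tau_n/2}.
\]
This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{}

We prove Lemma \ref{lem:gap}. The argument is a version of the quantization theorem of Li and Shafrir \cite{LS}. We include it because here the curvature converges only in $L^2$.

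Suppose the lemma fails for $\varepsilon_0=1/n$, and drop the index $n$. The positive measure $\kappa=R\mu$ satisfies $\norm{\kappa-\mu}\to0$.

\subsection{Small area}

There is $\eta>0$ such that $\mu(B(y,2r))\le\eta$ implies
\begin{equation}\label{eqn:osc}
\abs{w-\mean w_{B(y,r)}}\le C\quad\text{on }B(y,r).
\end{equation}
Indeed, by \eqref{eqn:greenB}, on $B(y,3r/2)$ we have
\[
w-\mean w_{B(y,r)}=\frac1{2\pi}\int_{B(y,2r)}\log\frac{4r}{d(\cdot,z)}\,d\kappa(z)+O(1).
\]
If $\eta$ is small, Jensen's inequality and \eqref{eqn:jensen} bound the rescaled density $e^wh$ in some $L^p$, $p>1$. Since $\int R^2d\mu\le C$, the rescaled density of $\kappa$ is then bounded in some $L^{p'}$, $p'>1$. So the integral is bounded on $B(y,r)$.

\subsection{Bubbles}

Consider a sequence of discs $B=B(x,\lambda)$ with $\lambda\to0$ and $x\in\bigcup_jB(q_j,4r_0)$. Call it a \emph{bubble} if $w+\log\tV(B)$ is locally bounded in the blow-up coordinates. Its type $a$ is $1$, $a_1$ or $a_2$. The limit metric has $R=1$ and finite area, so its area is $8\pi a$ by \cite{CL,PT}.

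Passing to subsequences, choose a maximal family of bubbles $B^i=B(x^i,\lambda^i)$ with $d(x^i,x^j)/(\lambda^i+\lambda^j)\to\infty$ for $i\ne j$. It is finite because the area is finite. Define
\[
\ell(y)=\min\Big\{r_0,\ \min_i\big(\lambda^i+d(y,x^i)\big)\Big\},
\]
and define $\varrho(y)$ by $\mu(B(y,\varrho(y)))=\eta$. Both functions are $1$-Lipschitz.

We claim that $\varrho\ge c\ell$. If not, let $y$ minimize $\varrho/\ell$. Then $\varrho\ge\varrho(y)/2$ on $B(y,\ell(y)/2)$, so by \eqref{eqn:osc} the discs $B(y,\varrho(y))$ form a bubble. If $d(y,x^i)\le C\lambda^i$, then $\varrho(y)\ge c\lambda^i\ge c\ell(y)$, which is excluded. Hence the new bubble is separated from all the others. This contradicts maximality.

\subsection{Necks}

By the claim, \eqref{eqn:osc} and \eqref{eqn:green}, we have $w(y)=\mean w_{B(y,\ell(y))}+O(1)$. Where $\ell=r_0$, this gives $w=\bar w+O(1)\to-\infty$.

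Now let $\ell(y)=\lambda^i+d(y,x^i)=r$, and let $a$ be the type of $B^i$. For a fixed large $N$ we have $\kappa(B(x^i,N\lambda^i))\ge6\pi a$. So \eqref{eqn:green} gives
\[
w(y)-\mean w_{B^i}=\frac1{2\pi}\int\log\frac{\lambda^i+d(x^i,\cdot)}{r+d(x^i,\cdot)}\,d\kappa+O(1)\le-3a\log\frac r{\lambda^i}+C.
\]
All angles near $q_j$ are at most $2\pi$, so $\tV(B(x^i,r))\le C(r/\lambda^i)^{2a}\tV(B^i)$. By \eqref{eqn:jensen}, the points of this kind in one dyadic annulus have area at most $C(\lambda^i/r)^a$. Therefore all the area goes into the bubbles, and $\chi/2$ is the sum of their types. Each $q_j$ belongs to at most one bubble, so $\chi/2\in\mathbb Z+\set{0,a_1,a_2,a_1+a_2}$. This contradicts the hypothesis and proves the lemma.

\end{document}
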